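\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\N{{\cal N}}
\def\E{{\cal E}}
\def\A{{\cal A}}
\def\Q{{\cal Q}}
\def\nt{\tilde\nabla}
\def\Rt{\tilde R}
\def\Ft{\tilde F}
\def\omh{\hat\omega}
\def\Omh{\hat\Omega}
\def\Mh{\hat M}
\def\Jh{\hat J}
\def\qb{\bar q}
\def\dv{\operatorname{div}}
\def\nn{\nonumber}

\begin{document}

\title{Black Rings and Multi-Center Solutions of\\ Five-Dimensional $R^2$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study timelike BPS solutions of five-dimensional supergravity with any number of vector multiplets, including the supersymmetric completion of $c_{2I}A^I\wedge{\rm Tr}\,R\wedge R$. After a local change of variables the Maxwell and auxiliary two-form equations become a linear system, exactly in $c_{2I}$ and on any hyperK\"ahler base. We integrate this system in closed form on a general Gibbons-Hawking base. The spacetime fields then follow to every order in $c_{2I}$ by differentiation and algebra, and we prove that each order is regular at horizons, at smooth centers, and where the base changes signature. This gives the corrected asymptotically flat black ring, whose radius, angular momenta and entropy we obtain in closed form in terms of charges measured at infinity. It also gives corrected black lenses and bubbling geometries. In the bubble equations the cubic flux product is replaced by the Riemann-Roch polynomial of the Calabi-Yau.

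\medskip\noindent{\it Keywords:} Black rings; Higher derivative supergravity; Attractors.
\end{abstract}

\section{Introduction}

Much of what is known about supersymmetric black holes in five dimensions rests on one structural fact. Although supergravity is nonlinear, its BPS equations can be arranged as a sequence of linear problems on a hyperK\"ahler four-manifold \cite{GGHPR,BW}. On a Gibbons-Hawking base they are solved by harmonic functions \cite{GGHPR,GG}. Black rings \cite{EEMR,BW}, black lenses \cite{KL} and smooth bubbling geometries \cite{BW2,BGL} all belong to this family.

M-theory on a Calabi-Yau threefold corrects the action by four-derivative terms proportional to the second Chern class $c_{2I}$, known off shell from the work of Hanaki, Ohashi and Tachikawa \cite{HOT}. Castro, Davis, Kraus and Larsen \cite{CDKL} analyzed the BPS conditions of this theory and constructed strings and single-center black holes. They listed the black ring as their first open problem and asked whether the corrected equations can be integrated. We show that they can, for the whole Gibbons-Hawking family.

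\subsection{Why is the ring difficult?}

There are two obstacles. The first is the equation of motion of the auxiliary two-form $v$, which determines the rotation. It was given in \cite{CDKL} for a flat base and in contracted form. Bonetti, Klemm, Sabra and Sloane \cite{BKSS} later identified and wrote out the equations that remain to be solved in the general timelike class. In the original variables they are coupled and nonlinear, and we know of no general solution.

The second obstacle is regularity. The ring horizon has finite length only because two orders of poles cancel in the metric. The corrections are built from the individually singular ingredients, so one has to show that the cancellation survives.

\subsection{Overview of results}

In Section \ref{sec:linear} we derive the $v$ equation on an arbitrary hyperK\"ahler base. All of its nonlinear terms can be absorbed into two variables $(Z_I,\Omega)$, which obey the linear equations (\ref{lin1})--(\ref{lin3}). In Section \ref{sec:GH} we solve these on a Gibbons-Hawking base and find the corrected bubble equations. Nothing up to this point uses an expansion in $c_{2I}$.

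The metric and moduli are related to $(Z_I,\Omega)$ by local equations in which derivatives occur only multiplied by $c_{2I}$. In Section \ref{sec:rec} we show that these have a unique formal power series solution around a given two-derivative solution, and that every term in the series is regular. We make no claim about convergence.

Section \ref{sec:ring} treats the black ring with dipole charges $p^I$. Its asymptotic charges and its attractor can be summed in closed form. In terms of the electric charges $Q_I$ and angular momenta $J_1,J_2$ at infinity,
\begin{align}
S&=2\pi\sqrt{\frac{c_L}{6}\Big(\frac12C^{IJ}Q_IQ_J+\frac1{24}c_{IJK}p^Ip^Jp^K-J_1\Big)}~,\label{Sintro}\\
J_2&=\frac12p^IQ_I-\frac1{12}c_{IJK}p^Ip^Jp^K-\frac1{24}c_{2I}p^I~,\label{Jintro}
\end{align}
where $c_L=c_{IJK}p^Ip^Jp^K+c_{2I}p^I$ and $C^{IJ}$ is the inverse of $c_{IJK}p^K$. In Section \ref{sec:bmpv} we test the equations on the spinning black hole.

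\subsection{Additional references}

The closest explicit solutions known to us are of first order in the corrections. They are the static multi-center black holes of \cite{Cai1}, the BMPV black hole of the heterotic and STU theories \cite{Rui,Cai2}, and the two-charge small ring, which remains singular \cite{Rui2}.

The corrected entropy of large rings has been studied without a solution. The Cardy form with central charge $c_L$ comes from \cite{MSW} and was applied to rings in \cite{CGMS,GHLS}. It was derived from the near horizon geometry in \cite{CDKL} as a function of a potential, and by de Wit and Katmadas \cite{dWK} in terms of charges defined at the horizon. Recently a first order entropy and a charge constraint were obtained by localizing the anomaly polynomial \cite{CT}; see also \cite{Loc}, and \cite{AKP} for a comparison with microscopic data. What we add is the interpolating geometry, and with it a derivation of the relation between the horizon and infinity.

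Solving for the harmonic functions first and treating derivative terms iteratively is familiar from four dimensions \cite{CdWKM}. Our horizon coordinates are of the type used in the two-derivative theory \cite{EEMR,BL}.

\section{Off-shell Supergravity and Timelike Supersymmetry}\label{sec:setup}

This section collects the published results on which we rely. We set
\begin{equation}
k_I=\frac{c_{2I}}{24}~,\qquad \N(X)=\tfrac16c_{IJK}X^IX^JX^K~,\qquad \N_I(X)=\tfrac12c_{IJK}X^JX^K~.
\end{equation}
Outside the arguments of these functions, a field whose upper index is omitted is contracted with $k_I$. Thus $M=k_IM^I$ and $F=k_IF^I$. The units are those of \cite{CDKL}, with $G_5=\pi/4$.

\subsection{The action}

The bosonic fields are the metric, the gauge fields $A^I$, the scalars $M^I$, and the auxiliary fields $v_{ab}$ and $D$. We use the action of \cite{HOT,CDKL}, translated to mostly plus signature. Spheres have positive curvature, and $\epsilon^{01234}=1$. With $\N=\N(M)$, and the sign of the scalar kinetic term corrected as in \cite{BKSS},
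\begin{align}
{\cal L}_0={}&\tfrac12(\N-1)D+\tfrac14(\N+3)R+(3\N+1)v^2+2\N_Iv^{ab}F^I_{ab}\nn\\
&+c_{IJK}M^K\big(\tfrac14F^I_{ab}F^{Jab}+\tfrac12\partial_aM^I\partial^aM^J\big)+\tfrac1{24}c_{IJK}\epsilon^{abcde}A^I_aF^J_{bc}F^K_{de}~.\label{L0}
\end{align}
Define $J_a=\nabla^bv_{ab}$, $q^e=\epsilon^{abcde}v_{ab}v_{cd}$ and $\Ft^{cde}=\epsilon^{abcde}F_{ab}$. The four-derivative terms are
\begin{align}
{\cal L}_1={}&\tfrac1{16}\epsilon^{abcde}A_aR_{bc}{}^{fg}R_{defg}+\tfrac18MC^{abcd}C_{abcd}+\tfrac1{12}MD^2+\tfrac16DF^{ab}v_{ab}\nn\\
&-C_{abcd}\big(\tfrac13Mv^{ab}+\tfrac12F^{ab}\big)v^{cd}+\tfrac{16}9Mv^{ab}v_{bc}R_a{}^c+\tfrac29MRv^2\nn\\
&-\tfrac83Mv_{ab}\nabla^bJ^a-\tfrac43M\nabla_av_{bc}\big(\nabla^av^{bc}+\nabla^bv^{ca}\big)\nn\\
&+\tfrac23Mq^aJ_a-\Ft^{cde}v_c{}^f\big(\tfrac23\nabla_fv_{de}+\nabla_dv_{ef}\big)\nn\\
&-\tfrac43F^{ab}v_{ac}v^{cd}v_{db}-\tfrac13F^{ab}v_{ab}v^2+4Mv_{ab}v^{bc}v_{cd}v^{da}-M(v^2)^2~.\label{L1}
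\end{align}
The integral of ${\cal L}_1$ is Weyl invariant, with $M^I$ and $v_{ab}$ of weight one and $D$ of weight two \cite{HOT}.

\subsection{Supersymmetry conditions}

A timelike BPS configuration is specified by a hyperK\"ahler base $ds_B^2$, together with functions $W$ and $\phi^I$, a one-form $\omega$, and closed anti-self-dual two-forms $\Theta^I$ on the base \cite{CDKL,BKSS}. With $e^0=W^{-1/3}(dt+\omega)$,
\begin{align}
ds^2&=-(e^0)^2+W^{1/3}ds_B^2~,& M^I&=W^{1/3}\phi^I~,\nn\\
F^I&=d\big[\phi^I(dt+\omega)\big]+\Theta^I~,& v&=-\tfrac34de^0+\tfrac12W^{-1/3}d\omega^-~,\label{bps}\\
D&=\tfrac12W^{-4/3}\big(\Q-\nt^2W\big)~,& \Q&\equiv3\,d\omega^+\!\cdot d\omega^++d\omega^-\!\cdot d\omega^-~.\nn
\end{align}
Our $W$ is the $e^{-6U}$ of \cite{CDKL}. The base has connection $\nt$ and curvature $\Rt$, and $\pm$ denotes the (anti-)self-dual part. In an orthonormal frame of the base we write
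\begin{equation}
\alpha\cdot\beta=\alpha_{ij}\beta_{ij}~,\quad(\alpha X)_i=\alpha_{ij}X_j~,\quad(\dv\alpha)_i=\nt_j\alpha_{ij}~,\quad(\Rt\alpha)_{ij}=\Rt_{ijkl}\alpha_{kl}~.
\end{equation}

Most equations of motion follow from the Killing spinor identities \cite[Sections 2, 3]{BKSS}. Let $\E(\cdot)$ denote the Euler-Lagrange expressions and $\varepsilon$ the Killing spinor. Then $[\E(A)^a\gamma_a-\E(M)]\varepsilon=0$. If $\E(D)=0$, then $\E(v)^{ab}\gamma_{ab}\varepsilon=0$. If all other equations hold, then $\E(e)^\mu_a\gamma^a\varepsilon=0$. A timelike spinor is annihilated by no nonzero vector, and only by those two-forms that are anti-self-dual on the base. It is therefore enough to impose the time component of the Maxwell equation, the $D$ equation, and $\E(v)^-_{ij}=0$.

\subsection{Maxwell and $D$ equations}

The first two of these were evaluated in \cite[Section 7]{CDKL}. Define
\begin{equation}\label{Zdef}
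Z_I=W\N_I(\phi)-k_IT~,\qquad T=\frac{(\nt W)^2}{12W^2}-\frac{\Q}{12W}~.
\end{equation}
The Maxwell equation is\footnote{The first coefficient is printed as $\frac12$ in \cite{CDKL}. With $\alpha\cdot\beta=\alpha_{ij}\beta_{ij}$ the two-derivative action (\ref{L0}) gives $\frac14$, and this is the value used in the Gibbons-Hawking solution of that paper.}
\begin{equation}\label{gauss}
\nt^2Z_I=\tfrac14c_{IJK}\Theta^J\cdot\Theta^K+\tfrac18k_I\Rt_{ijkl}\Rt_{ijkl}~.
\end{equation}
The $D$ equation is
\begin{equation}\label{Deq}
W\N(\phi)=1+\delta~,
\end{equation}
where $\delta=k_I\delta^I$ and
\begin{equation}\label{delta}
\delta^I\equiv-\tfrac13\big(F^I_{ab}v^{ab}+M^ID\big)=\frac1{6W}\Big[\nt\cdot(\phi^I\nt W)-\tfrac12\phi^I\Q+\tfrac12\Theta^I\cdot d\omega^-\Big]~.
\end{equation}

\section{A Linear System}\label{sec:linear}

\subsection{$v$ equation}

Varying ${\cal L}_0$ with respect to $v^{ab}$ gives $2(3\N+1)v_{ab}+2\N_IF^I_{ab}$. We take the anti-self-dual part, multiply by $W^{2/3}$, and use (\ref{Zdef}) and (\ref{Deq}). The result is
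\begin{equation}\label{E0}
\E_0^-=4\,d\omega^-+2Z_I\Theta^I+\tfrac92\,\delta\,d\omega^-+2T\,\Theta~.
\end{equation}
The variation of ${\cal L}_1$ is carried out in Appendix \ref{app}. In the same normalization it is
\begin{equation}\label{E1}
\E_1^-=-\tfrac92\,\delta\,d\omega^--2T\,\Theta-\tfrac12\Rt\Theta+8\,(d\lambda)^-~,
\end{equation}
where $\lambda$ is the local one-form
\begin{equation}\label{lambda}
\lambda=-\tfrac1{12}\,\Theta\,\nt\ln W-\tfrac12\dv\Big[\phi\big(d\omega^++\tfrac13d\omega^-\big)\Big]~.
\end{equation}
The terms containing $\delta$ and $T$ cancel in the sum. The remaining dependence on $W$ and $\phi^I$ is absorbed by defining
\begin{equation}\label{Omdef}
\Omega=\omega+\lambda~.
\end{equation}

\subsection{Summary of the BPS equations}

The configuration (\ref{bps}) solves all equations of motion of ${\cal L}_0+{\cal L}_1$ if and only if it obeys (\ref{Deq}) and the variables (\ref{Zdef}), (\ref{Omdef}) satisfy
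\begin{align}
d\Theta^I&=0~,\qquad\Theta^{I+}=0~,\label{lin1}\\
\nt^2Z_I&=\tfrac14c_{IJK}\Theta^J\cdot\Theta^K+\tfrac18k_I\Rt_{ijkl}\Rt_{ijkl}~,\label{lin2}\\
(d\Omega)^-&=-\tfrac12Z_I\Theta^I+\tfrac18k_I\Rt\,\Theta^I~.\label{lin3}
\end{align}
Each line is linear in its unknown, with a source fixed by the lines above it. On a flat base this is exactly the two-derivative system of \cite{BW}. In that case, contracting (\ref{lin3}) with $d\omega^-$ and returning to the original variables reproduces the contracted $v$ equation of \cite{CDKL}, which checks (\ref{E1}).

\section{Solutions with Gibbons-Hawking Base}\label{sec:GH}

\subsection{Integrating the linear system}

Take
\begin{equation}
ds_B^2=V^{-1}\sigma^2+Vd\vec x^{\,2}~,\qquad \sigma=d\psi+\chi~,\qquad d\chi=\star_3dV~,\qquad\psi\cong\psi+4\pi~,
\end{equation}
with orientation $d^3x\wedge\sigma$, and let all fields be independent of $\psi$. From here until the appendix, $\nabla$ is the gradient on $\mathbb R^3$, and we identify vectors with one-forms. Put $z=\nabla V/V$, so that $\nabla\cdot z=-z^2$.

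The (anti-)self-dual forms are $\Sigma^\pm(X)=X\wedge\sigma\pm V\star_3X$. They obey $\Sigma^\pm(X)\cdot\Sigma^\pm(X')=4X\cdot X'$ and
\begin{align}
\Sigma^\pm(X)\,\nt f&=-V^{-1}(X\cdot\nabla f)\,\sigma\mp X\times\nabla f~,\nn\\
\dv\Sigma^+(X)&=-V^{-1}(\nabla\cdot X)\,\sigma+\nabla\times X~,\nn\\
\dv\Sigma^-(X)&=-V^{-3}\nabla\cdot(V^2X)\,\sigma-\nabla\times X~,\label{GHid}\\
\Rt\,\Sigma^-(X)&=\Sigma^-({\cal R}X)~,\qquad{\cal R}_{mn}=\frac2V\Big(\frac{\partial_m\partial_nV}V-3z_mz_n+z^2\delta_{mn}\Big)~.\nn
\end{align}
We also have $\Rt_{ijkl}\Rt_{ijkl}=2\nt^2(z^2/V)$ \cite{CDKL}, where $\nt^2=V^{-1}\nabla^2$. The general local solution of (\ref{lin1}) and (\ref{lin2}) is thus
\begin{equation}\label{ThZ}
\Theta^I=-\Sigma^-(\nabla\xi^I)~,\quad\xi^I=\frac{K^I}V~,\qquad Z_I=L_I+\frac{\N_I(K)}V+\frac{k_I}4\frac{(\nabla V)^2}{V^3}~,
\end{equation}
with $K^I$ and $L_I$ harmonic on $\mathbb R^3$.

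Next write $\Omega=w\sigma+\Omh$. Equation (\ref{lin3}) becomes
\begin{equation}\label{curl}
\nabla\times\Omh=V^2\nabla(w/V)-VZ_I\nabla\xi^I+\tfrac14V{\cal R}\nabla\xi~.
\end{equation}
The terms proportional to $k_I$ are integrated by the identity
\begin{equation}
V{\cal R}\nabla\xi-z^2\nabla\xi=V^2\nabla\big(V^{-2}z\cdot\nabla\xi\big)+\nabla\times(z\times\nabla\xi)~.
\end{equation}
To verify it, expand the right side and use $\nabla^2\xi=-2z\cdot\nabla\xi$; the second derivatives of $\xi$ cancel. The other terms are integrated as in the two-derivative theory, and we find
\begin{align}
w&=L_0+\frac{L_IK^I}{2V}+\frac{\N(K)}{V^2}-\frac{\nabla V\cdot\nabla\xi}{4V^2}~,\qquad\Omh=\Omh_0+\frac{\nabla V\times\nabla\xi}{4V}~,\label{wsol}\\
\nabla\times\Omh_0&=V\nabla L_0-L_0\nabla V+\tfrac12\big(K^I\nabla L_I-L_I\nabla K^I\big)~.\label{Om0}
\end{align}
The divergence of (\ref{Om0}) shows that $L_0$ is harmonic. This completes the general solution.

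We let the harmonic functions have simple poles at points $\vec x_a$, with residues
\begin{equation}
(V,\,K^I,\,L_I,\,L_0)\sim\frac1{|\vec x-\vec x_a|}\Big(n_a,\ \frac{p_a^I}2,\ \frac{\qb_{aI}}4,\ \frac{q_{0a}}{16}\Big)~.
\end{equation}
Then $\Omh_0$ exists globally when the flux of (\ref{Om0}) out of each center vanishes:
\begin{equation}\label{bubble}
\Big[16\,n_aL_0-q_{0a}V+4\,p_a^IL_I-2\,\qb_{aI}K^I\Big]_{\vec x=\vec x_a}=0~.
\end{equation}
These are the integrability conditions of \cite{Denef}, unchanged in form.

When (\ref{bubble}) holds, $\Omh_0$ can be chosen bounded near $\vec x_a$. Indeed, with $r=|\vec x-\vec x_a|$, the singular part of (\ref{Om0}) is $r^{-1}\nabla g-g\nabla r^{-1}$, where $g$ is harmonic and vanishes at $r=0$. If $g_l$ is its homogeneous part of degree $l$, this is the curl of
\begin{equation}\label{bounded}
-\hat r\times\nabla\sum_{l\geq1}g_l/l~.
\end{equation}

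\subsection{Smooth centers and the bubble equations}\label{sec:smooth}

At a center with $n_a=\pm1$ the base and the $\Theta^I$ are smooth. Write $p_a^I=n_af_a^I$. The poles of $Z_I$ and $w$ cancel precisely when
\begin{equation}\label{mukai}
\qb_{aI}=-n_a\Big(\N_I(f_a)+\frac{c_{2I}}{24}\Big)~,\qquad q_{0a}=n_a\Big(\N(f_a)+\frac{c_{2I}f_a^I}{24}\Big)~.
\end{equation}
Both functions are then analytic in $(\vec x,r)$. Since these variables are quadratic in the Cartesian coordinates of $\mathbb R^4$, $Z_I$ and $w$ are smooth on the base.

It remains to consider $\Omega$. The flux of (\ref{curl}) out of the center is $4\pi n_aw(\vec x_a)$, so (\ref{bubble}) says that $w(\vec x_a)=0$. Then $d\Omega$ is bounded and closed, and its anti-self-dual part is smooth by (\ref{lin3}). Elliptic regularity makes $d\Omega$ smooth, and $\Omega$ is smooth after a shift of $t$.

Suppose that all centers are smooth and that $(V,K^I,L_I,L_0)\to(0,0,h_I,h_0)$ at infinity. Inserting (\ref{mukai}) in (\ref{bubble}) gives
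\begin{equation}\label{RR}
\sum_{b\neq a}\frac{n_b}{|\vec x_a-\vec x_b|}\Big[\N(f_a-f_b)+\frac{c_{2I}}{12}(f_a^I-f_b^I)\Big]=16h_0+4h_If_a^I~.
\end{equation}
The charges (\ref{mukai}) are those of a D6-brane with flux $f_a$, including the part induced by curvature, and the bracket in (\ref{RR}) is the holomorphic Euler characteristic of a line bundle. This is what the D-brane description predicts \cite{DM}. Here it follows from smoothness in five dimensions. The case $f_a=0$ is the Taub-NUT charge shift of \cite{CDKL}.

\section{Recovering the Spacetime}\label{sec:rec}

We must now solve (\ref{Zdef}), (\ref{Deq}) and (\ref{Omdef}) for $(\phi^I,W,\omega)$. We do so in powers of $k_I$, as is appropriate for an effective action. The residues and positions of the centers may themselves be series in $k_I$, and near a center we expand at fixed $\vec x-\vec x_a$.

We assume that the two-derivative solution is given and that $c_{IJK}M^K$ is invertible on it, horizons included. This holds whenever the moduli lie inside the K\"ahler cone.

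\subsection{Generic points}\label{sec:generic}

At $k_I=0$ the equations involve only the map $(\phi^I,W)\mapsto(W\N_I(\phi),W\N(\phi))$. Its Jacobian is invertible: a variation preserving $W\N_I$ has $d\phi^I=-\phi^IdW/2W$, and it changes $W\N$ by $-\frac12\N dW$. At each order in $k_I$, the new terms in $\phi^I$ and $W$ are obtained by applying the inverse Jacobian to an expression built from lower orders and their derivatives. The new term in $\omega$ is read off from (\ref{Omdef}).

The series therefore exists and is unique. It is smooth wherever the base, $\Theta^I$, $Z_I$ and $\Omega$ are smooth, which includes the centers of Section \ref{sec:smooth}. Regions with $V,W<0$ are covered by reversing the signs of $t,\sigma,\omega,V,L_I,W,\phi^I$, which leaves the fields and equations unchanged.

Write $\omega=\mu\sigma+\omh$ and define
\begin{equation}
\nu=V^2\mu~,\qquad\Delta=VW-V^2\mu^2~,\qquad\Pi=V^3W=\nu^2+V^2\Delta~,\qquad b^I=\mu\phi^I-\xi^I~.
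\end{equation}
The fields are then
\begin{align}
ds^2&=\Pi^{-2/3}\big[\Delta\sigma^2-2\nu\,\sigma(dt+\omh)-V^2(dt+\omh)^2\big]+\Pi^{1/3}d\vec x^{\,2}~,\label{metric}\\
F^I&=d\big[\phi^I(dt+\omh)+b^I\sigma\big]+\star_3dK^I~.\label{gauge}
\end{align}

\subsection{Surfaces where $V$ vanishes}\label{sec:V0}

The corrections in (\ref{ThZ}) and (\ref{wsol}) diverge at $V=0$ as $V^{-3}$ and $V^{-4}$, faster than the two-derivative terms. To show that these poles cancel we take $(b^I,y,\nu,\omh)$ as unknowns, where $y=\Delta/\nu^2$. We abbreviate
\begin{gather}
Y^I=K^I+Vb^I~,\quad E=1+V^2y~,\quad u=\frac{\nabla\nu}\nu~,\quad\gamma=\frac{\nabla\times\omh}\nu~,\quad\eta=\frac{\nabla E}E=\frac{V^2}E(2yz+\nabla y)~,\nn\\
\zeta=V\nabla\xi=\nabla Y-Yz-V\nabla b~,\qquad\Gamma=u^2-3u\cdot z+3z^2+V\gamma\cdot u+V^2\gamma^2~.
\end{gather}
Then $W=\nu^2E/V^3$ and $\phi^I=VY^I/\nu$. Moreover $d\omega^\pm=\Sigma^\pm(X_\pm)$, with
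\begin{equation}
X_+=\frac\nu{2V^2}(u-z+V\gamma)~,\qquad X_-=\frac\nu{2V^2}(u-3z-V\gamma)~.
\end{equation}
It follows that $\Q/W=4\Gamma/(VE)$ and $\ell\equiv\nabla\ln W=2u-3z+\eta$. We call an expression {\it regular} if it is polynomial in $V$, $K^I$, the unknowns, their derivatives, $1/\nu$ and $1/E$. Thus $Vz$ and $\eta/V$ are regular, while $z$ is not.

\paragraph{The equation for $L_I$.} Substitution in (\ref{Zdef}) gives $T=-z^2/(4V)+T'$, where
\begin{equation}\label{Tp}
T'=\frac1{6E}\Big[2Vu\cdot(\nabla y+yu)-\nabla V\cdot(3\nabla y+2yu)-2\gamma\cdot(u+V\gamma)\Big]+\frac{\eta^2}{12V}
\end{equation}
is regular. The pole of $T$ matches the last term of (\ref{ThZ}), and we are left with
\begin{equation}\label{r1}
L_I=c_{IJK}K^Jb^K+V\N_I(b)+Vy\,\N_I(Y)-k_IT'~.
\end{equation}

\paragraph{The $D$ equation.} This reads
\begin{equation}\label{r2}
\nu=E\,\N(Y)-\nu\delta~,
\end{equation}
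with
\begin{equation}\label{nudelta}
6\nu\delta=(\nabla Y-Yu+Yz)\cdot\ell+Y(\nabla\cdot\ell+\ell^2)-\frac1E\big[2Y\Gamma+\zeta\cdot(u-3z-V\gamma)\big]~.
\end{equation}
At $y=\gamma=0$ the right side equals $\nabla Y\cdot u+2Y\nabla\cdot u+\nabla b\cdot(Vu-3\nabla V)$. Each further term carries either $V^2$ and at most two factors of $z$, or $V$ and at most one. Hence $\delta$ is regular, and so is each $\delta^I$.

\paragraph{The equation for $L_0$.} By (\ref{GHid}), the coefficient $\lambda_\sigma$ of $\sigma$ in (\ref{lambda}) is given by
\begin{equation}\label{lamsig}
V^2\lambda_\sigma=-\tfrac1{12}\zeta\cdot\ell+\tfrac16\Big[\nabla Y\cdot(2u-3z)+Y(3z^2-u\cdot z+2\nabla\cdot u)\Big]+\tfrac16V\big[\nabla\cdot(Y\gamma)-Y\gamma\cdot z\big]~.
\end{equation}
We insert (\ref{wsol}), (\ref{r1}) and (\ref{r2}) in $V^2w=\nu+V^2\lambda_\sigma$ and obtain
\begin{align}
L_0&=\tfrac12K^I\N_I(b)+V\N(b)+y\big[\N(Y)-\tfrac12K^I\N_I(Y)\big]+V^{-2}\Xi~,\label{r3}\\
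\Xi&=\tfrac12VKT'-\nu\delta+\tfrac14z\cdot\zeta+V^2\lambda_\sigma~.\nn
\end{align}
The terms of $\Xi$ that contain neither $y$ nor $\gamma$ cancel, leaving
\begin{align}
\Xi={}&\tfrac12VKT'-\tfrac16\Big[(\nabla Y+3Yu-5Yz)\cdot\eta+\frac YE\big(\nabla^2E+2V^2y\Gamma\big)\Big]\nn\\
&+\tfrac16V\big[\nabla\cdot(Y\gamma)+Y\gamma\cdot(2u-z+2V\gamma)\big]+\frac\zeta{12E}\cdot\big[V^2(4yz-2yu-\nabla y)-2V\gamma\big]~.\label{Xi}
\end{align}
Now work modulo $V^2$ times regular terms, using $\nabla\cdot\gamma=-\gamma\cdot u$. The terms in $y(\nabla V)^2$, $y\nabla V\cdot\nabla Y$, $\gamma\cdot\nabla V$ and $\gamma\cdot\nabla Y$ cancel, and
\begin{equation}
\Xi\equiv\tfrac12VYT'+\tfrac1{12}VY\big[\nabla V\cdot(3\nabla y+2yu)+2\gamma\cdot u\big]\equiv0
\end{equation}
by (\ref{Tp}). Thus $V^{-2}\Xi$ is regular.

\paragraph{The equation for $\omh$.} In the remaining components of (\ref{Omdef}) the terms $z\times\nabla\xi$ and $u\times\nabla\xi$ cancel, and
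\begin{equation}\label{r4}
\omh=\Omh_0-\tfrac1{12}\nabla\xi\times\eta+\tfrac16\nabla b\times u+\tfrac13\nabla\times(Y\gamma)~.
\end{equation}
This is regular because $E\,\nabla\xi\times\eta=2y\nabla K\times\nabla V+(V\nabla K-K\nabla V)\times\nabla y$.

\medskip
At $V=0$ and $k_I=0$, the Jacobian of (\ref{r1}), (\ref{r3}), (\ref{r2}) with respect to $(b^I,y,\nu)$ is triangular. Its diagonal blocks are $c_{IJK}K^K$, $-\frac12\N(K)$ and $1$. Two-derivative regularity requires $\N(K)\neq0$ there, and $M^I\propto K^I$, so the Jacobian is invertible. The recursion therefore produces smooth $(b^I,y,\nu,\omh)$ at every order.

The metric (\ref{metric}) and the field strengths (\ref{gauge}) are then smooth. So are $M^I=\Pi^{1/3}Y^I/\nu$ and
\begin{equation}\label{vreg}
v=-\tfrac34d\big[V\Pi^{-1/3}(dt+\omh)\big]+\frac\nu{4\Pi^{1/3}}\Big[\Big(\frac\eta V-\gamma\Big)\wedge\sigma-\star_3(u-V\gamma)\Big]~.
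\end{equation}
Finally, $D$ is smooth by (\ref{delta}), because the $M^I$ do not all vanish.

\subsection{Horizons}\label{sec:hor}

Let $r$ be the distance from a center that obeys (\ref{bubble}). We suppose that it is a horizon of nonzero area in the two-derivative solution, so that $r^4\Delta$ and $r^6\Pi$ have positive limits. Let $\A_s$ be the set of functions and vector fields of the form
\begin{equation}
r^{-s}\big(\alpha_0+\alpha_1r+r^2g\big)~,\qquad r^{-s}\big((\alpha_0+\alpha_1r)\hat r+r^2\vec g\,\big)~,
\end{equation}
where $\alpha_0,\alpha_1$ are constants and $g,\vec g$ are analytic on $[0,r_0)\times S^2$. The harmonic functions lie in $\A_1$. Products add the index $s$, while gradient, divergence and curl raise it by one. Functions with $\alpha_0\neq0$ can be inverted. Curls and cross products have $\alpha_0=\alpha_1=0$, and by (\ref{bounded}) so does $\Omh_0\in\A_2$.

If $n_a\neq0$ then $1/V\in\A_{-1}$, and we use the recursion of Section \ref{sec:generic}. If $n_a=0$ we use (\ref{r1})--(\ref{r4}), which do not contain $1/V$. The equations are homogeneous under the assignments
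\begin{equation}
\phi^I\in\A_{-1}~,\quad W,\nu\in\A_3~,\quad\mu\in\A_1~,\quad b^I\in\A_0~,\quad y\in\A_{-2}~,\quad\omh\in\A_2~,
\end{equation}
restricted in each case to the unknowns in use. After scaling out these powers of $r$, the Jacobian at $r=0$ is one of the two already shown to be invertible. The implicit function theorem puts the zeroth order in these classes, and induction does the same for every higher order. In both cases $\Delta\in\A_4$, $\Pi\in\A_6$, $\nu\in\A_3$, $\phi^I\in\A_{-1}$ and $M^I,b^I,\delta^I\in\A_0$. Since $\omh-\Omh_0$ consists of curls and cross products, $\omh$ is bounded.

It follows that $\sqrt\Delta=A_0/r^2+A_1/r+\ldots$ and $\nu/\sqrt\Delta=B_0/r+\ldots$, with constant coefficients and analytic remainders. Define
\begin{equation}
dt'=dt+\Big(\frac{A_0}{r^2}+\frac{A_1}r\Big)dr~,\qquad d\psi'=d\psi+B_0\frac{dr}r~.
\end{equation}
The one-forms $\vartheta=dt+\omh+\sqrt\Delta\,dr$ and $\sigma'=\sigma+\nu\,dr/\sqrt\Delta$ are analytic in the new coordinates, and
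\begin{equation}\label{horizon}
ds^2=\frac\Delta{\Pi^{2/3}}\Big(\sigma'-\frac\nu\Delta\vartheta\Big)^2+\Pi^{1/3}\Big(\frac{2\vartheta\,dr}{\sqrt\Delta}-\frac{\vartheta^2}\Delta+r^2ds^2_{S^2}\Big)~.
\end{equation}
This is analytic and nondegenerate at $r=0$. The horizon has cross section $S^1\times S^2$ if $n_a=0$, and $S^3/\mathbb Z_{|n_a|}$ otherwise.

The matter fields extend as well. The only singular term inside the exterior derivative in (\ref{gauge}) is a constant times $dr/r$, which drops out. The same is true of the exact term in $v$, taken from (\ref{bps}) if $n_a\neq0$ and from (\ref{vreg}) if $n_a=0$. The rest of $v$ has the form $X\wedge\sigma+\star_3X'$ with $X\in\A_1$ and $X'\in\A_2$, which is analytic provided $X$ has $\alpha_0=0$. For $n_a\neq0$ this holds because $X\propto V\nabla\mu-\mu\nabla V-\nabla\times\omh$. For $n_a=0$ it holds because $V$ and $\gamma$ have $\alpha_0=0$. Again $D$ follows from (\ref{delta}).

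\subsection{Summary}

Consider any two-derivative Gibbons-Hawking solution that is regular away from its centers, whose centers are smooth points or horizons of nonzero area, and whose moduli stay inside the K\"ahler cone. Correct its harmonic functions so that (\ref{bubble}) holds at all centers and (\ref{mukai}) at the smooth ones. These data determine a unique formal solution of ${\cal L}_0+{\cal L}_1$. At every order in $c_{2I}$ it is smooth outside the horizons and extends analytically through them. No differential equation other than (\ref{Om0}) has to be solved.

\section{The Black Ring}\label{sec:ring}

\subsection{The solution}

Use spherical coordinates $(\rho,\theta,\varphi)$, with $\sigma=d\psi+\cos\theta\,d\varphi$. Place the ring at $\rho=R$, $\theta=0$, and let $r$ be the distance from it. We take
\begin{equation}
V=\frac1\rho~,\quad K^I=\frac{p^I}{2r}~,\quad L_I=h_I+\frac{\qb_I}{4r}-\frac{k_I}{4\rho}~,\quad L_0=-\frac{h\cdot p}4+\frac{q_0}{16r}~,
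\end{equation}
where $h_I=\N_I(M_\infty)$ and $\N(M_\infty)=1$. The pole of $L_I$ at the origin is dictated by (\ref{mukai}), and the constant in $L_0$ makes $w$ vanish at infinity. Both conditions (\ref{bubble}) reduce to
\begin{equation}\label{radius}
4R\,h\cdot p=q_0+k\cdot p~.
\end{equation}
Equations (\ref{ThZ}) and (\ref{wsol}) give
\begin{align}
Z_I&=h_I+\frac{\qb_I}{4r}+\frac{\N_I(p)\rho}{4r^2}~,\nn\\
w&=\frac{h\cdot p}4\Big(\frac\rho r-1\Big)+\frac{q_0}{16r}+\frac{p\cdot\qb\,\rho}{16r^2}+\frac{\N(p)\rho^2}{8r^3}+\frac{k\cdot p}{16}\,\frac{R^2-\rho^2}{r^3}~,\label{ringsol}\\
\Omh&=\Big[\frac{h\cdot p}4(1-\cos\theta)\Big(\frac{\rho+R}r-1\Big)+\frac{k\cdot p}8\,\frac{R\rho\sin^2\theta}{r^3}\Big]d\varphi~.\nn
\end{align}
Although the linear system is uncorrected on this flat base, its regular solution is not the two-derivative one. It contains an extra source on the ring, proportional to $k\cdot p$.

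Section \ref{sec:rec} turns (\ref{ringsol}) into a regular solution whenever the two-derivative ring exists with nonzero area and moduli inside the K\"ahler cone. For example, in a model with $h^{1,1}=1$ it suffices that $p$, $\qb$, $q_0$ and the quantity $\hat q_0$ below be positive.

\subsection{Asymptotic charges}

The radius on $\mathbb R^4$ is $\varrho=2\sqrt\rho$. In an orthonormal frame, $Z_I-h_I$, $\Omega$ and $\Theta^I$ fall off as $\varrho^{-2}$, $\varrho^{-3}$ and $\varrho^{-4}$. By induction on the order, $T=O(\varrho^{-6})$, $\delta=O(\varrho^{-4})$ and $\lambda=O(\varrho^{-5})$. None of these affects the charges, which we can therefore read from
\begin{equation}
Z_I\to h_I+\frac{Q_I}{4\rho}~,\qquad\Omega\to\frac1{16\rho}\Big[(J_1+J_2)\,\sigma+(J_1-J_2)(d\varphi+\cos\theta\,d\psi)\Big]~.
\end{equation}
Here $J_1$ is the angular momentum in the plane of the ring. Expanding (\ref{ringsol}) we find
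\begin{equation}\label{charges}
Q_I=\qb_I+\N_I(p)~,\quad J_1+J_2=q_0+p\cdot\qb+2\N(p)-k\cdot p~,\quad J_1-J_2=4R\,h\cdot p~.
\end{equation}
With (\ref{radius}) this gives
\begin{equation}\label{J12}
J_1=q_0+\tfrac12p\cdot Q-\tfrac12\N(p)~,\qquad 2J_2=p\cdot Q-\Big(\N(p)+\frac{c_{2I}p^I}{12}\Big)~.
\end{equation}
The second relation is (\ref{Jintro}). Its bracket is again a holomorphic Euler characteristic, so $2J_2$ is an integer for integer $p^I$ and $Q_I$. This fails without the correction: on the quintic with $p=1$, the bracket is $\frac56+\frac{25}6$.

\subsection{Attractor and entropy}

The leading coefficients $\alpha_0$ obey (\ref{r1})--(\ref{r3}) with $V=\gamma=0$. In this limit $T'=0$, and (\ref{nudelta}) and (\ref{Xi}) reduce to
\begin{align}
\nu\delta&=\tfrac16\nabla K\cdot u+\tfrac13K\nabla\cdot u~,\nn\\
V^{-2}\Xi&=-\tfrac14\nabla K\cdot\nabla y-\tfrac13Ku\cdot\nabla y-\tfrac16\big(K\nabla^2y+Ku^2y+y\nabla K\cdot u\big)~.
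\end{align}
For $\nu=\nu_0/r^3$ and $y=y_0r^2$ these equal $-k\cdot p/(4r^3)$ and $-y_0\,k\cdot p/(4r)$. Hence
\begin{equation}\label{attr}
b^I=\tfrac12C^{IJ}\qb_J~,\qquad8\nu_0=\N(p)+\frac{c_{2I}p^I}{12}~,\qquad\frac{c_L}6\,y_0=\hat q_0\equiv\tfrac12C^{IJ}\qb_I\qb_J-q_0~.
\end{equation}
With $\tau=t/(\nu_0\sqrt{y_0})$, the near horizon metric is
\begin{equation}
ds^2=\nu_0^{2/3}\Big[-r^2d\tau^2+\frac{dr^2}{r^2}+ds^2_{S^2}+y_0\Big(d\psi-\frac{r\,d\tau}{\sqrt{y_0}}\Big)^2\Big]~.
\end{equation}
This is the magnetic attractor of \cite{CDKL}, with the same corrected radius. Its entropy was computed there in terms of the electric potential, which is $1/\sqrt{y_0}$ in our notation:
\begin{equation}
S=2\pi\,\frac{c_L}6\,\sqrt{y_0}~.
\end{equation}
By (\ref{attr}) this is $2\pi\sqrt{c_L\hat q_0/6}$. Eliminating $\qb_I$ and $q_0$ with (\ref{charges}) and (\ref{J12}) gives
\begin{equation}
\hat q_0=\tfrac12C^{IJ}Q_IQ_J+\tfrac14\N(p)-J_1~,
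\end{equation}
which is (\ref{Sintro}). The shift $\frac14\N(p)$ equals $c_L/24$ at leading order, but unlike $c_L$ it receives no correction.

\section{The Spinning Black Hole Revisited}\label{sec:bmpv}

For a test against independent results, take $V=1/\rho$, $K^I=0$, $Z_I=h_I+Q_I/(4\rho)$ and $w=J/(8\rho)$.

The {\it ansatz} $d\omega^-=0$ used in \cite{CDKL} means that $\mu=\mu_0/\rho$ with $\mu_0$ constant. Equation (\ref{Omdef}) would then read
\begin{equation}\label{Jmu}
J=8\mu_0\big(1-\tfrac12\,\partial_\rho\phi\big)~.
\end{equation}
This requires $\phi$ to be linear in $\rho$. That is true near the horizon, but not in an asymptotically flat solution unless $\phi$ vanishes identically. So $d\omega^-$ is in general nonzero, and the rotation parameter at the horizon differs from $J$.

Near the horizon put $W=l^6/\rho^3$, $\phi^I=\Mh^I\rho/(2l^3)$ and $\mu=\Jh l^3/\rho$, so that (\ref{Jmu}) applies. Equations (\ref{Zdef}), (\ref{Deq}) and (\ref{Jmu}) give
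\begin{align}
Q_I&=\N_I(\Mh)-k_I(3-4\Jh^2)~,\qquad8l^3=\N(\Mh)-2k\cdot\Mh\,(1-2\Jh^2)~,\nn\\
J&=\Jh\big[\N(\Mh)-4k\cdot\Mh\,(1-\Jh^2)\big]~.\label{bmpv}
\end{align}
The first line agrees with \cite{CDKL}, while the second replaces the relation $J=8l^3\Jh$ used there. A discrepancy with those results was already noticed in the near horizon analysis of \cite{dWK}. The entropy of this attractor is \cite{CDKL}
\begin{equation}
S=2\pi\sqrt{1-\Jh^2}\,\big[\N(\Mh)+4k\cdot\Mh\,\Jh^2\big]~.
\end{equation}
Differentiating, one finds that (\ref{bmpv}) makes the first law hold exactly:
\begin{equation}
dS=\frac{\pi}{\sqrt{1-\Jh^2}}\big(\Mh^IdQ_I-2\Jh\,dJ\big)~.
\end{equation}
The first order correction at fixed $Q_I$ and $J$ is
\begin{equation}
S^{(1)}=\frac\pi8\,c_{2I}\Mh^I\,\frac{1-\frac43\Jh^2}{\sqrt{1-\Jh^2}}~.
\end{equation}
This is the formula of Cassani, Ruip\'erez and Turetta \cite{CRT}, which is supported by Gopakumar-Vafa data \cite{AKP} and by the first order solutions of \cite{Rui,Cai2}. Its disagreement with \cite{CDKL} is thus accounted for by the one-form $\lambda$.

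\section{Discussion}

\subsection{Range of validity}

The linear system and its solution are exact for the action ${\cal L}_0+{\cal L}_1$. The spacetime fields are formal series, and the ring formulas hold to all orders in those series. As predictions of M-theory they are guaranteed only at first order in $c_{2I}$, since we have omitted terms with more derivatives. We have not studied closed timelike curves, whose absence is a separate condition already at two derivatives.

\subsection{Small rings}

When $\N(p)=0$ there is no regular two-derivative solution to expand around. Sections \ref{sec:linear} and \ref{sec:GH} still apply, but (\ref{r1})--(\ref{r4}) must then be solved as differential equations. Whether they have a regular asymptotically flat solution remains open.

\appendix

\section{Variation of the Four-Derivative Action}\label{app}

Here we derive (\ref{E1}). The notation introduced below is local to this appendix, and $\nabla$ is five-dimensional.

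\subsection{Covariant variation}

Write $\delta{\cal L}_1=\E_{ab}\delta v^{ab}$ up to a divergence. Let $H=dv$ and $(CF)_{ab}=C_{abcd}F^{cd}$, and let juxtaposition denote matrix products. The terms quadratic in $\nabla v$ are simplified with
\begin{gather}
\nabla_av_{bc}\nabla^av^{bc}=\tfrac13H^2-2\nabla_av_{bc}\nabla^bv^{ca}~,\qquad R_{abcd}v^{cd}=\big(Cv+\tfrac43{\rm Ric}\,v-\tfrac16Rv\big)_{[ab]}~,\nn\\
\nabla^c\nabla_{[a}v_{b]c}=\nabla_{[a}J_{b]}+\tfrac12R_{abcd}v^{cd}-({\rm Ric}\,v)_{[ab]}~.\label{Aid}
\end{gather}
Using also $\nabla_a\Ft^{abc}=0$, we get $\E=\E^F[F]+\E^M$. With antisymmetrization in $ab$ understood,
\begin{align}
\E^F[F]={}&\tfrac16DF-\tfrac12CF+{\cal P}[F]+\tfrac13{\cal T}_1-{\cal T}_2+\tfrac23{\cal T}_3~,\label{EF}\\
\E^M={}&-2MCv+4M{\cal P}[v]+\tfrac43M\epsilon_{abcde}v^{cd}J^e\nn\\
&+\Big\{\nabla_a\big[M(\tfrac83J_b+\tfrac23q_b)\big]+\tfrac83\nabla^c(MH_{cab})\Big\}-\tfrac83(\nabla\nabla M)v-\tfrac83M\big({\rm Ric}-\tfrac14R\big)v~,\label{EM}
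\end{align}
where
\begin{gather}
{\cal P}[F]=-\tfrac43(vvF+vFv+Fvv)-\tfrac13v^2F-\tfrac23(F^{cd}v_{cd})v~,\nn\\
{\cal T}_1=\Ft_a{}^{de}\nabla_bv_{de}~,\qquad{\cal T}_2=\Ft_a{}^{de}H_{bde}~,\qquad{\cal T}_3=\nabla^f(\Ft_{ab}{}^cv_{cf})~.
\end{gather}

\subsection{The background}

By Weyl invariance we may evaluate $\E$ in the metric $-n^2(dt+\omega)^2+ds_B^2$, where $n=W^{-1/2}$. Since $\E_{ab}$ has weight four, this supplies the factor $W^{2/3}$ used in (\ref{E0}). In this frame $M$ becomes $m=\phi/n$. Define
\begin{equation}
a=\nt\ln n~,\quad s=\nt\cdot a~,\quad g=\nt m~,\quad P=\tfrac n2d\omega^+~,\quad N=\tfrac n2d\omega^-~,\quad G=P+N~.
\end{equation}
As matrices, $P$ and $N$ commute, and $P^2=-x$, $N^2=-y$ with $x=\frac14P\cdot P$, $y=\frac14N\cdot N$. Closure of $d\omega$ allows us to define $j=\dv P-Pa=\dv N-Na$. The fields (\ref{bps}) are
\begin{gather}
v_{0i}=\tfrac12a_i~,\quad v_{ij}=-\tfrac12(3P+N)_{ij}~,\quad F_{0i}=-(g+ma)_i~,\quad F_{ij}=(2mG+\Theta)_{ij}~,\nn\\
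D=s-2a^2+24x+8y~.
\end{gather}
On a stationary covector the connection acts as
\begin{align}
\nabla_iX_j&=\nt_iX_j+G_{ij}X_0~,&\nabla_iX_0&=\partial_iX_0+G_{ij}X_j~,\nn\\
\nabla_0X_i&=-a_iX_0+G_{ij}X_j~,&\nabla_0X_0&=-a_jX_j~.
\end{align}
The curvature components that we need are
\begin{align}
R_{ijkl}&=\Rt_{ijkl}+2G_{ij}G_{kl}+G_{ik}G_{jl}-G_{il}G_{jk}~,&R_{i0}&=-(2j+3Ga)_i~,\nn\\
R_{ij0k}&=-\nt_kG_{ij}+a_iG_{jk}-a_jG_{ik}-a_kG_{ij}~,&R&=4(x+y)-2(s+a^2)~,\nn\\
R_{ij}&=-\nt_ia_j-a_ia_j-2(G^2)_{ij}~.
\end{align}
The derivatives of $v$ are
\begin{gather}
\nabla_kv_{ij}=\nt_kv_{ij}+G_{k[i}a_{j]}~,\qquad\nabla_kv_{0i}=\big(\tfrac12\nt a+\tfrac12(3x+y)-2PN\big)_{ki}~,\nn\\
\nabla_0v_{ij}=0~,\qquad\nabla_0v_{0i}=-(Pa)_i~,
\end{gather}
and therefore
\begin{gather}
J_0=\tfrac12s+6x+2y~,\quad J_i=-(2j+3Pa+Na)_i~,\quad q_0=2y-18x~,\quad q_i=2(3Pa-Na)_i~,\nn\\
H_{0ij}=0~,\qquad H_{ijk}=-\epsilon_{lijk}\big(j+\tfrac12Ga\big)_l~.
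\end{gather}

For a matrix, the superscript $-$ means the anti-self-dual part of its antisymmetric part. For vectors $X,X'$ we write $[X,X']=(X_iX'_j)^-$, $\langle X\rangle=(\nt_iX_j)^-$ and $\nt_X=X\cdot\nt$. We also set $\pi_1=(P\nt a)^-$ and $\pi_2=[Pa,a]$. If $\alpha$ is anti-self-dual and $B$ is symmetric, then
\begin{gather}
[PX,X']=[PX',X]~,\qquad[\alpha X,X']+[\alpha X',X]=\tfrac12(X\cdot X')\alpha~,\nn\\
(B\alpha)^-=\tfrac14({\rm tr}B)\alpha~,\qquad N\alpha N=y\alpha-\tfrac12(N\cdot\alpha)N~.
\end{gather}

\subsection{Terms containing $F$}

We evaluate (\ref{EF}) separately on $F_{ij}=\alpha_{ij}$ with $\alpha$ anti-self-dual, on $F_{ij}=P_{ij}$, and on $F_{0i}=e_i$. The dual has components $\Ft^{0ij}=2(\star_4F)_{ij}$ and $\Ft^{ijk}=-2\epsilon_{ijkl}e_l$. For the first two cases the anti-self-dual parts are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
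&F=\alpha&F=P\\\hline
CF&\Rt\alpha+3(N\cdot\alpha)N-4y\alpha&\frac{20}3xN+\frac43(\pi_1+\pi_2)\\
{\cal P}&6x\alpha&4xN-\frac23\pi_2\\
{\cal T}_1&(\frac12s+6x+2y)\alpha&-8xN-2\pi_1\\
{\cal T}_2&0&0\\
{\cal T}_3&-\nt_a\alpha-(s+\frac12a^2+6x+2y)\alpha&8xN-2\pi_2
\end{array}
\end{equation}
A function multiplying $P$ simply factors out, because its derivative contributes only a self-dual term. For the electric case,
\begin{align}
(CF)^-&=2\nt_eN+4(a\cdot e)N-[\tfrac83j+8Na,e]~,\qquad{\cal P}^-=4[Pa,e]~,\nn\\
{\cal T}_1^-&=[8j+6Ga,e]-\nt_eN-(a\cdot e)N~,\qquad\quad\ {\cal T}_2^-=[4j+2Ga,e]~,\nn\\
{\cal T}_3^-&=-[8j+12Pa,e]-(a\cdot e)N-2\big((3P+N)\nt e\big)^-~,
\end{align}
where $(\nt e)_{ij}=\nt_ie_j$. Adding with the coefficients in (\ref{EF}),
\begin{align}
\E^F[\alpha]^-&=-\tfrac12\Rt\alpha-\tfrac23\nt_a\alpha-\tfrac32(N\cdot\alpha)N+\big(8x+\tfrac83y-\tfrac13s-\tfrac23a^2\big)\alpha~,\nn\\
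\E^F[P]^-&=\tfrac{10}3xN-\tfrac43\pi_1-\tfrac83\pi_2~,\label{EFs}\\
\E^F[e]^-&=-\tfrac43\nt_eN-3(a\cdot e)N-[\tfrac{16}3j+4Pa-4Na,e]-\tfrac43\big((3P+N)\nt e\big)^-~.\nn
\end{align}
The full contribution is $\E^F[\Theta+2mN]^-+2m\,\E^F[P]^-+\E^F[e=-g-ma]^-$.

\subsection{Terms containing $M$}

The six terms of (\ref{EM}) have, in order, the anti-self-dual parts
\begin{align}
&m\big\{\Rt N-2\nt_aN+\tfrac83[j,a]+4\pi_1+4\pi_2+(20x+8y-2a^2)N\big\}~,\nn\\
&m\big\{12\pi_2-36xN\big\}~,\nn\\
&m\big\{-\tfrac{16}3[j,a]-8\pi_2+(\tfrac23s-\tfrac23a^2+8x+\tfrac83y)N\big\}~,\nn\\
&m\big\{\tfrac{16}3[j,a]+\tfrac83\pi_2+(\tfrac43s+\tfrac23a^2+4x+\tfrac{20}3y)N\big\}-\big\langle m(\tfrac{32}3j+\tfrac{20}3Ga)\big\rangle~,\label{EMs}\\
&4(P\nt g)^-+\tfrac43[Pa-Na,g]+(\tfrac13\nt\cdot g+\tfrac23a\cdot g)N~,\nn\\
&m\big\{-\tfrac83[j,a]-4\pi_1-8\pi_2+(\tfrac13s-\tfrac23a^2+\tfrac{52}3x+\tfrac43y)N\big\}~.\nn
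\end{align}

\subsection{The sum}

In the present notation the last two terms of (\ref{E0}) are
\begin{equation}
\tfrac92\delta\,d\omega^-+2T\Theta=\tfrac32(N\cdot\Theta)N-3\big[a\cdot g+m(s-a^2+12x+4y)\big]N+\big(\tfrac23a^2-8x-\tfrac83y\big)\Theta~.
\end{equation}
We add this to (\ref{EFs}) and (\ref{EMs}). All terms containing $x$, $y$, $\Rt N$, $N\cdot\Theta$ or $a\cdot g$ cancel, and
\begin{align}
\E_1^-+\tfrac92\delta\,d\omega^-+2T\Theta={}&-\tfrac12\Rt\Theta-\tfrac13\big(s\Theta+2\nt_a\Theta\big)-\big\langle m(\tfrac{32}3j+\tfrac{20}3Ga)\big\rangle\nn\\
&+m\big\{\tfrac43(\pi_1+\pi_2)+\tfrac{16}3[j,a]-2\nt_aN+(a^2-s)N\big\}\nn\\
&+8(P\nt g)^-+\tfrac43\nt_gN+\tfrac23(\nt\cdot g)N+\tfrac43[4j+7Pa-5Na,g]~.\label{sum}
\end{align}
For any gradient $X$ and anti-self-dual $\alpha$,
\begin{equation}
\langle PX\rangle=-[\dv P,X]-(P\nt X)^-~,\qquad\langle\alpha X\rangle=[\dv\alpha,X]-\tfrac12\nt_X\alpha-\tfrac14(\nt\cdot X)\alpha~.
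\end{equation}
Since $\dv\Theta=0$, the second term on the right of (\ref{sum}) is $\frac43\langle\Theta a\rangle$. The second line is $\langle4mNa-\frac43mPa\rangle$, and the third is $-\langle8Pg+\frac83Ng\rangle$. The right side of (\ref{sum}) is therefore
\begin{equation}
-\tfrac12\Rt\Theta+\Big\langle\tfrac43\Theta a-8\dv\big[m(P+\tfrac13N)\big]\Big\rangle~.
\end{equation}
The vector in angle brackets is $16\lambda$, and $\langle X\rangle=\frac12(dX)^-$. This proves (\ref{E1}).

\end{document}
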